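\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assum}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\mo}[1]{\mathfrak{#1}}
\newcommand{\amo}[1]{\mathcal{#1}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Lf}{\mathscr{L}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\gen}{\dot{\heartsuit}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\Fr}{Fr}
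\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\pe}{\mathfrak{pe}_{\tau}}
\renewcommand{\phi}{\varphi}
\renewcommand{\iff}{\quad\text{iff}\quad}

\title{A Direct Proof of the Goldblatt-Thomason Theorem\\
       for Dialgebraic Intuitionistic Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We give a short, self-contained proof of de Groot's Goldblatt-Thomason
  theorem for dialgebraic intuitionistic logics. It works with the truth sets
  of a single model, and needs neither Birkhoff's variety theorem nor
  saturated structures.
\end{abstract}

%==============================================================================
\section{Introduction}

Which properties of frames can be expressed by the validity of formulae?
A class consisting of all frames that validate some set of formulae is called
\emph{axiomatic}, and one would like to recognise such classes without
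reference to syntax. For classical normal modal logic, Goldblatt and
Thomason~\cite{GolTho75} did so in terms of disjoint unions, generated
subframes, p-morphic images and ultrafilter extensions, by dualising Birkhoff's
variety theorem~\cite{Bir35}. Van Benthem~\cite{Ben93} later gave an argument
for elementary classes that uses saturated models instead. Both proofs can be
found in~\cite{BRV01}.

The intuitionistic counterpart, where prime filters take over the role of
ultrafilters, is due to Rodenburg~\cite{Rod86}; see also~\cite{Gol05}.
Kurz and Rosick\'y~\cite{KurRos07} extended the classical result to coalgebras,
and de Groot~\cite{Gro22} proved a version for the dialgebraic intuitionistic
logics of~\cite{GroPat20}. The last two results again rest on Birkhoff's
theorem. Both methods remain in use. A recent theorem for constructive modal
logics~\cite{GroShiClo26} is obtained from Birkhoff's theorem, and one for
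bi-intuitionistic logic~\cite{BadKowOlk26} uses saturation and assumes closure
under ultrapowers.

This paper gives a simpler proof of the main theorem
of~\cite[Thm.~3.33]{Gro22}, under the same hypotheses:
\begin{center}
  \itshape
  Among the classes of frames closed under prime filter extensions, the
  axiomatic ones\\ are exactly those that reflect prime filter extensions and
  are closed under\\ disjoint unions, generated subframes and p-morphic images.
\end{center}
The proof in~\cite{Gro22} is the only one we know in this generality.
We simplify it in three ways.
\begin{itemize}
  \item Varieties disappear. We take one countermodel for each formula that
        fails in a given model, and use the truth sets of their disjoint union.
        This replaces Birkhoff's theorem, the passage between dialgebras,
        varieties and axiomatic classes \cite[Lem.~3.19, 3.31, 3.32]{Gro22},
        and the use of products of algebras.
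  \item The condition on the transformation that defines prime filter
        extensions is read at a single generator. One chain of equivalences
        then replaces two diagram chases and a truth lemma
        \cite[Lem.~A.1, Prop.~3.27]{Gro22}.
  \item All four preservation properties come from one observation, which is
        also the only induction on formulae in the proof.
\end{itemize}
We import only the prime filter theorem and the basic facts about Heyting
algebras that are needed to state the result.

The ingredients have a history. Naming every admissible set by a proposition
letter is the opening move of the model-theoretic proof
\cite{Ben93}, \cite[Thm.~3.19]{BRV01}. Collecting one countermodel per formula
is the frame-level form of the free algebra construction in Birkhoff's proof.
Lem.~\ref{lem:homs}(ii) is a J\'onsson-Tarski theorem of the kind proved
in~\cite{KupKurPat05,KurRos12}. The final step, which dualises an inclusion and
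a surjection, is that of~\cite{GolTho75,KurRos07,Gro22}. Our contribution is to
connect these ideas directly, so that the surrounding theory can be left out.

Sec.~\ref{sec:prelim} contains the definitions, with normal modal
intuitionistic logic as an example. The whole proof is in
Sec.~\ref{sec:general}. In Sec.~\ref{sec:app}, which the proof does not depend
on, we verify the hypothesis of the theorem for a normal and a monotone
modality.

%==============================================================================
\section{Dialgebraic Intuitionistic Logic}\label{sec:prelim}

We work in the setting of~\cite{Gro22}, leaving inclusion functors implicit.
Lattices are bounded and distributive, and their homomorphisms preserve the
bounds. The categories of posets, lattices and Heyting algebras are
$\cat{Pos}$, $\cat{DL}$ and $\cat{HA}$. An order-preserving map $f$ is a
\emph{p-morphism} if whenever $f(x) \leq y'$ there is $y \geq x$ with
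$f(y) = y'$. Posets and p-morphisms form the category $\cat{Krip}$.

Write $\up X$ for the Heyting algebra of upsets of a poset $X$, and $\pf A$ for
the poset of prime filters of a lattice $A$ under inclusion. Both act on maps by
inverse image. We use the following textbook facts (see
e.g.~\cite{DavPri02,Bez06}).
\begin{enumerate}[(F1)]
  \item If a filter and an ideal of a lattice are disjoint, then some prime
        filter contains the filter and is disjoint from the ideal.
  \item If $f$ is a p-morphism then $f^{-1}$ is a Heyting homomorphism, and if
        $h$ is a Heyting homomorphism then $\pf h$ is a p-morphism.
        For $A \in \cat{HA}$, the map $\theta_A : A \to \up\pf A$ given by
        $\theta_A(a) = \{ \mo{p} \mid a \in \mo{p} \}$ is an injective Heyting
        homomorphism.
\end{enumerate}

%------------------------------------------------------------------------------
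\subsection{Languages and Frames}

Fix a functor $\T : \cat{Krip} \to \cat{Pos}$.

\begin{definition}
  A \emph{frame} is a pair $\mo{X} = (X, \gamma)$ of a poset $X$ and an
  order-preserving map $\gamma : X \to \T X$. A \emph{morphism}
  $f : (X, \gamma) \to (X', \gamma')$ is a p-morphism with
  $\T f \circ \gamma = \gamma' \circ f$. (These are the
  $(\mathrm{i}, \T)$-dialgebras of~\cite{Gro22} and their morphisms.)
  If $f$ is an order embedding then $\mo{X}$ is a \emph{generated subframe} of
  $\mo{X}'$. If $f$ is surjective then $\mo{X}'$ is a \emph{p-morphic image} of
  $\mo{X}$.

  The \emph{disjoint union} of a set-indexed, possibly empty, family of frames
  $(X_k, \gamma_k)$ is their coproduct. Its poset is the disjoint union of the
  $X_k$, with inclusions $\kappa_k$, and its structure map is given by
  $\gamma \circ \kappa_k = \T\kappa_k \circ \gamma_k$.
  So each $\kappa_k$ is a morphism.
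\end{definition}

An $n$-ary \emph{predicate lifting} is a family of maps
$\lambda_X : (\up X)^n \to \up \T X$ such that
$\lambda_X(f^{-1}\vec{a}) = (\T f)^{-1}(\lambda_{X'}(\vec{a}))$ for every
p-morphism $f : X \to X'$. Here and below, maps are applied to tuples
coordinatewise. Fix a set $\Lambda$ of predicate liftings and a countably
infinite set $\Prop$.

\begin{definition}
  The \emph{formulae over} a set $P$ of proposition letters are built from $P$
  using $\top, \bot, \wedge, \vee, \to$ and an $n$-ary operator
  $\heartsuit^\lambda$ for each $n$-ary $\lambda \in \Lambda$.
  A frame $\mo{X} = (X, \gamma)$ interprets $\heartsuit^\lambda$ by the
  operation
  \[
    \heartsuit^\lambda_{\mo{X}}(\vec{a}) = \gamma^{-1}(\lambda_X(\vec{a}))
  \]
  on $\up X$. Given a \emph{valuation} $V : P \to \up X$, the \emph{truth set}
  $\sem{\phi}^V \in \up X$ is obtained by evaluating $\phi$ with these
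  operations and the Heyting operations. We say that $V$ \emph{refutes} $\phi$
  if $\sem{\phi}^V \neq X$, and that $\phi$ is \emph{valid} on $\mo{X}$ if no
  valuation refutes it.

  For a set $\Phi$ of formulae over $\Prop$, let $\Fr\Phi$ be the class of
  frames on which all members of $\Phi$ are valid. Classes of this form are
  \emph{axiomatic}.
\end{definition}

\begin{example}\label{exm:box}
  Let $\T X$ be $\up X$ ordered by reverse inclusion, with $\T f(b) = f[b]$, and
  let $\lambda_X(a) = \{ b \mid b \subseteq a \}$. Reading $y \in \gamma(x)$ as
  $xRy$, the frames are the \emph{$\Box$-frames} of~\cite{WolZak99}, and
  $\heartsuit^\lambda$ is the usual box modality of $R$.
\end{example}

%------------------------------------------------------------------------------
\subsection{Algebras and Prime Filter Extensions}

A \emph{rank-1 axiom} is an equivalence between two lattice combinations of
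formulae $\heartsuit^\lambda(t_1, \ldots, t_n)$, where the $t_i$ are lattice
combinations of letters. Fix a set $\Ax$ of rank-1 axioms that are valid on all
frames.

\begin{definition}
  For $A \in \cat{HA}$, let $\Lf A$ be the lattice presented by generators
  $\gen^\lambda(\vec{a})$, for $\lambda \in \Lambda$ and $\vec{a}$ in $A$,
  subject to all instances in $A$ of the axioms in $\Ax$, read as equations.
  Setting $\Lf h(\gen^\lambda(\vec{a})) = \gen^\lambda(h\vec{a})$ gives a
  functor $\Lf : \cat{HA} \to \cat{DL}$.
  The lattice homomorphism $\rho_X : \Lf\up X \to \up\T X$ is defined by
  $\rho_X(\gen^\lambda(\vec{a})) = \lambda_X(\vec{a})$.
\end{definition}

That $\rho_X$ respects the equations follows from the validity of $\Ax$ on the
frames with constant~$\gamma$. (The case $X = \emptyset$ follows from the
one-point case by naturality of the liftings.)

\begin{definition}
  An \emph{algebra} is a pair $\amo{A} = (A, \alpha)$ of a Heyting algebra $A$
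  and a lattice homomorphism $\alpha : \Lf A \to A$. Its \emph{modal
  operations} are $\vec{a} \mapsto \alpha(\gen^\lambda(\vec{a}))$.
  A \emph{homomorphism} $h : (A, \alpha) \to (B, \beta)$ is a Heyting
  homomorphism with $h \circ \alpha = \beta \circ \Lf h$. As this can be checked
  on generators, it just says that $h$ preserves the modal operations.

  The \emph{complex algebra} of a frame $\mo{X} = (X, \gamma)$ is
  $\mo{X}^+ = (\up X, \gamma^{-1} \circ \rho_X)$. Its modal operations are the
  $\heartsuit^\lambda_{\mo{X}}$.
\end{definition}

The mate $\rho^\flat_A : \T\pf A \to \pf\Lf A$ of $\rho$ is the composite
$\pf(\Lf\theta_A) \circ \pf(\rho_{\pf A}) \circ \eta$, where $\eta$ sends a
point to the set of upsets containing it. Thus
\[
  \rho^\flat_A(t) = \{ u \in \Lf A \mid t \in \rho_{\pf A}(\Lf\theta_A(u)) \}.
\]
The following is the standing hypothesis of~\cite[Sec.~3.5]{Gro22}.

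\begin{assum}\label{ass:tau}
  We are given order-preserving maps $\tau_A : \pf\Lf A \to \T\pf A$, for
  $A \in \cat{HA}$, that are natural, meaning
  $\T(\pf h) \circ \tau_B = \tau_A \circ \pf(\Lf h)$ for every Heyting
  homomorphism $h : A \to B$, and that satisfy
  $\rho^\flat_A \circ \tau_A = \id$.
\end{assum}

A prime filter of $\Lf A$ is determined by the generators it contains, and
$\rho_{\pf A} \circ \Lf\theta_A$ sends $\gen^\lambda(\vec{a})$ to
$\lambda_{\pf A}(\theta_A\vec{a})$. So $\rho^\flat_A \circ \tau_A = \id$ says
precisely that, for all $Q \in \pf\Lf A$ and all generators,
\begin{equation}\label{eq:star}\tag{$\star$}
  \tau_A(Q) \in \lambda_{\pf A}(\theta_A\vec{a})
  \iff \gen^\lambda(\vec{a}) \in Q.
\end{equation}

\begin{definition}
  The \emph{dual frame} of an algebra $\amo{A} = (A, \alpha)$ is
  $\amo{A}_\tau = (\pf A, \tau_A \circ \pf\alpha)$.
  The \emph{$\tau$-prime filter extension} of a frame $\mo{X}$ is
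  $\pe\mo{X} = (\mo{X}^+)_\tau$. A class $\K$ \emph{reflects} these extensions
  if $\pe\mo{X} \in \K$ implies $\mo{X} \in \K$.
\end{definition}

%==============================================================================
\section{A Direct Proof}\label{sec:general}

We first derive the closure properties of axiomatic classes
(Sec.~\ref{subsec:validity}). We then dualise homomorphisms
(Sec.~\ref{subsec:dual}) and prove the theorem (Sec.~\ref{subsec:gt}).

%------------------------------------------------------------------------------
\subsection{Homomorphisms and Validity}\label{subsec:validity}

If $h : \mo{X}^+ \to \mo{Y}^+$ is a homomorphism and $V$ is a valuation on
$\mo{X}$, over any set of letters, then induction on $\phi$ gives
\begin{equation}\label{eq:hom}
  \sem{\phi}^{h \circ V} = h(\sem{\phi}^V).
\end{equation}
There are two sources of such homomorphisms.

\begin{lemma}\label{lem:homs}
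  Let $\mo{X} = (X, \gamma)$ and $\mo{X}' = (X', \gamma')$ be frames.
  \begin{enumerate}[(i)]
    \item If $f : \mo{X} \to \mo{X}'$ is a morphism, then
          $f^{-1} : (\mo{X}')^+ \to \mo{X}^+$ is a homomorphism.
    \item The map $\theta = \theta_{\up X} : \mo{X}^+ \to (\pe\mo{X})^+$ is an
          injective homomorphism.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (F2) only the modal operations need checking. For (i),
  \[
    f^{-1}(\gamma')^{-1}\lambda_{X'}(\vec{a})
      = \gamma^{-1}(\T f)^{-1}\lambda_{X'}(\vec{a})
      = \gamma^{-1}\lambda_X(f^{-1}\vec{a}).
  \]
  For (ii), write $\mo{X}^+ = (A, \alpha)$ and let $\mo{p} \in \pf A$.
  Using~\eqref{eq:star} in the second step,
  \begin{align*}
    \mo{p} \in \heartsuit^\lambda_{\pe\mo{X}}(\theta\vec{a})
      &\iff \tau_A(\alpha^{-1}\mo{p}) \in \lambda_{\pf A}(\theta\vec{a}) \\
      &\iff \gen^\lambda(\vec{a}) \in \alpha^{-1}\mo{p}
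       \iff \mo{p} \in \theta(\heartsuit^\lambda_{\mo{X}}(\vec{a})).
       \qedhere
  \end{align*}
\end{proof}

\begin{proposition}\label{prop:easy}
  Every axiomatic class is closed under disjoint unions, generated subframes
  and p-morphic images, and reflects $\tau$-prime filter extensions.
\end{proposition}
\begin{proof}
  If $f : \mo{Y} \to \mo{X}$ is a morphism and an order embedding, then every
  upset $a$ of $Y$ equals $f^{-1}({\uparrow}f[a])$. So every valuation on
  $\mo{Y}$ has the form $f^{-1} \circ V$, and by~\eqref{eq:hom} validity passes
  from $\mo{X}$ to $\mo{Y}$.

  By~\eqref{eq:hom} again, if homomorphisms $h_k : \mo{X}^+ \to \mo{Y}_k^+$ are
  jointly injective, then a formula valid on all $\mo{Y}_k$ is valid on
  $\mo{X}$. Apply this to the maps $\kappa_k^{-1}$ for a disjoint union, to
  $f^{-1}$ for a surjective morphism $f$, and to $\theta$ for a prime filter
  extension.
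\end{proof}

%------------------------------------------------------------------------------
\subsection{Dual Morphisms}\label{subsec:dual}

\begin{lemma}\label{lem:dual}
  If $h : \amo{A} \to \amo{B}$ is a homomorphism, then
  $\pf h : \amo{B}_\tau \to \amo{A}_\tau$ is a morphism. It is an order
  embedding if $h$ is surjective, and it is surjective if $h$ is injective.
\end{lemma}
\begin{proof}
  Let $\amo{A} = (A, \alpha)$ and $\amo{B} = (B, \beta)$. The map $\pf h$ is a
  p-morphism by (F2). Naturality of $\tau$ and
  $\beta \circ \Lf h = h \circ \alpha$ give
  \[
    \T(\pf h) \circ \tau_B \circ \pf\beta
      = \tau_A \circ \pf(\Lf h) \circ \pf\beta
      = \tau_A \circ \pf\alpha \circ \pf h.
  \]
  If $h$ is surjective, then $h^{-1}\mo{q} \subseteq h^{-1}\mo{q}'$ implies
  $\mo{q} \subseteq \mo{q}'$. If $h$ is injective, then it reflects the order,
  so for $\mo{p} \in \pf A$ the filter ${\uparrow}h[\mo{p}]$ is disjoint from
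  the ideal ${\downarrow}h[A \setminus \mo{p}]$. The prime filter $\mo{q}$
  provided by (F1) satisfies $h^{-1}\mo{q} = \mo{p}$.
\end{proof}

%------------------------------------------------------------------------------
\subsection{The Goldblatt-Thomason Theorem}\label{subsec:gt}

\begin{theorem}\label{thm:gt}
  Under Assum.~\ref{ass:tau}, a class $\K$ of frames that is closed under
  $\tau$-prime filter extensions is axiomatic if and only if it reflects
  $\tau$-prime filter extensions and is closed under disjoint unions, generated
  subframes and p-morphic images.
\end{theorem}
\begin{proof}
  One direction is Prop.~\ref{prop:easy}. For the other, let $\Phi$ be the set
  of formulae over $\Prop$ that are valid on all members of $\K$. Then
  $\K \subseteq \Fr\Phi$. We take $\mo{X} = (X, \gamma) \in \Fr\Phi$ and show
  that $\mo{X} \in \K$.

  Use formulae over $P = \{ p_a \mid a \in \up X \}$, and let $V(p_a) = a$.
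  Suppose $V$ refutes $\delta$. Renaming the finitely many letters of $\delta$
  injectively into $\Prop$ does not affect its validity on any frame, so the
  renamed formula is not in $\Phi$. Hence we can choose a frame
  $\mo{Z}_\delta \in \K$ and a valuation $W_\delta$ of $P$ on it that refutes
  $\delta$. Let $\mo{Z}$ be the disjoint union of the $\mo{Z}_\delta$, and let
  $W$ be the valuation on $\mo{Z}$ with $\kappa_\delta^{-1} \circ W = W_\delta$
  for all $\delta$. By~\eqref{eq:hom} and Lem.~\ref{lem:homs}(i), $W$ refutes
  every formula that $V$ refutes. Applied to $\phi \leftrightarrow \psi$, this
  shows that
  \begin{equation}\label{eq:welldef}
    \sem{\phi}^W = \sem{\psi}^W
    \quad\text{implies}\quad
    \sem{\phi}^V = \sem{\psi}^V.
  \end{equation}

  The truth sets $\sem{\phi}^W$ form a Heyting subalgebra $A$ of $\mo{Z}^+$ that
  is closed under the modal operations. Let $\iota$ be its inclusion and $\zeta$
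  the structure map of $\mo{Z}^+$. Then $\zeta \circ \Lf\iota$ sends the
  generators of $\Lf A$, and hence all of $\Lf A$, into $A$. This makes $A$ an
  algebra $\amo{A}$ and $\iota$ a homomorphism. By~\eqref{eq:welldef} we can
  define
  \[
    h : \amo{A} \to \mo{X}^+, \qquad h(\sem{\phi}^W) = \sem{\phi}^V.
  \]
  This is a homomorphism because truth sets are computed connective by
  connective on both sides. It is surjective because $h(W(p_a)) = a$.
  So Lem.~\ref{lem:dual} gives a surjective morphism and an embedding
  \[
    \pe\mo{Z} \xrightarrow{\;\pf\iota\;} \amo{A}_\tau
              \xleftarrow{\;\pf h\;} \pe\mo{X}.
  \]
  Now $\K$ contains the disjoint union $\mo{Z}$, its extension $\pe\mo{Z}$, the
  p-morphic image $\amo{A}_\tau$ of that extension, and the generated subframe
  $\pe\mo{X}$ of $\amo{A}_\tau$. By reflection it contains $\mo{X}$.
\end{proof}

%==============================================================================
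\section{Applications}\label{sec:app}

To apply Thm.~\ref{thm:gt} one has to supply $\tau$. We recover two of the
instances in~\cite{Gro22}, deriving both from one standard lemma.
For a possibly improper filter $G$ of a Heyting algebra $A$, put
$\widehat{G} = \{ \mo{p} \in \pf A \mid G \subseteq \mo{p} \}$. By (F1),
\begin{equation}\label{eq:hat}
  \widehat{G} \subseteq \theta_A(a) \iff a \in G.
\end{equation}

\begin{lemma}\label{lem:filter}
  If $h : A \to B$ is a Heyting homomorphism and $G$ is a filter of $B$, then
  $(\pf h)[\widehat{G}] = \widehat{h^{-1}G}$.
\end{lemma}
\begin{proof}
  The inclusion from left to right is clear. Let $\mo{p} \in \pf A$ contain
  $h^{-1}G$. If $g \wedge h(a) \leq h(c)$ with $g \in G$ and $a \in \mo{p}$, then
  $a \to c \in h^{-1}G \subseteq \mo{p}$, so $c \in \mo{p}$. Hence the filter
  generated by $G \cup h[\mo{p}]$ is disjoint from the ideal
  ${\downarrow}h[A \setminus \mo{p}]$, and (F1) gives $\mo{q} \in \widehat{G}$
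  with $h^{-1}\mo{q} = \mo{p}$.
\end{proof}

Both logics below have a single unary lifting $\lambda$. For $Q \in \pf\Lf A$
we write $S_Q = \{ a \in A \mid \gen^\lambda(a) \in Q \}$. Note that $S_Q$ grows
with $Q$, and that
\begin{equation}\label{eq:S}
  S_{(\Lf h)^{-1}Q} = h^{-1}S_Q
  \qquad\text{for } h : A \to B \text{ and } Q \in \pf\Lf B.
\end{equation}

%------------------------------------------------------------------------------
\subsection{A Normal Modality}

Take $\T$ and $\lambda$ from Exm.~\ref{exm:box}, with axioms
$\Box\top \leftrightarrow \top$ and
$\Box p \wedge \Box q \leftrightarrow \Box(p \wedge q)$. These make $S_Q$ a
filter, and we define the order-preserving map $\tau_A(Q) = \widehat{S_Q}$.
Condition~\eqref{eq:star} is~\eqref{eq:hat}, and naturality is
Lem.~\ref{lem:filter} combined with~\eqref{eq:S}. The resulting extension is the
usual one: $\mo{p}R\mo{q}$ holds iff $\Box a \in \mo{p}$ implies
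$a \in \mo{q}$ for every upset $a$.

%------------------------------------------------------------------------------
\subsection{A Monotone Modality}

Let $\T X$ consist of the upward closed subsets of $\up X$, ordered by
inclusion, with $\T f(N) = \{ a \mid f^{-1}a \in N \}$, and let
$\lambda_X(a) = \{ N \mid a \in N \}$. This gives the \emph{intuitionistic
monotone frames} of~\cite[Sec.~4.1]{Gro22}, which interpret the modality
$\triangle$ from~\cite[Sec.~6]{Gol93}. The axiom
$\triangle(p \wedge q) \wedge \triangle p \leftrightarrow \triangle(p \wedge q)$
makes $S_Q$ upward closed. Define the order-preserving map
\[
  \tau_A(Q) = \{ D \in \up\pf A \mid
     \widehat{G} \subseteq D \text{ for some filter } G \subseteq S_Q \}.
\]
This is the map of~\cite[Def.~4.7]{Gro22}, whose closed upsets are the sets
$\widehat{G}$. By~\eqref{eq:hat}, $\theta_A(a) \in \tau_A(Q)$ iff $a$ lies in a
filter contained in $S_Q$, that is, iff $a \in S_Q$. So~\eqref{eq:star} holds.

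For naturality, let $h : A \to B$, $Q \in \pf\Lf B$ and $D \in \up\pf A$.
By Lem.~\ref{lem:filter}, $(\pf h)^{-1}D \in \tau_B(Q)$ iff
$\widehat{h^{-1}G} \subseteq D$ for some filter $G \subseteq S_Q$.
By~\eqref{eq:S}, $D \in \tau_A((\Lf h)^{-1}Q)$ iff $\widehat{F} \subseteq D$ for
some filter $F \subseteq h^{-1}S_Q$. These conditions are equivalent: given $G$
take $F = h^{-1}G$, and given $F$ take $G = {\uparrow}h[F]$.

Both choices of $\tau$ therefore satisfy Assum.~\ref{ass:tau}, and we obtain:

\begin{theorem}[\cite{Gro22}, Thm.~3.34 and~4.10]
  The characterisation of Thm.~\ref{thm:gt} holds for $\Box$-frames and for
  intuitionistic monotone frames, with the prime filter extensions defined
  above.
\end{theorem}

%==============================================================================
\section{Conclusions}

We have proved the dialgebraic Goldblatt-Thomason theorem from two short lemmas
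and one model. The proof also shows where each hypothesis is needed.

\begin{description}
  \item[The two conditions on $\tau$.]
        The identity $\rho^\flat \circ \tau = \id$ is used only in
        Lem.~\ref{lem:homs}(ii), and naturality only in Lem.~\ref{lem:dual}.
        So the closure conditions are necessary whenever the identity holds, and
        sufficient whenever $\tau$ is natural.
  \item[Arbitrary classes.]
        Closure of $\K$ is used only in the last two sentences of the proof.
        For any class $\K$, if $\mo{X}$ validates all formulae valid on $\K$,
        then $\pe\mo{X}$ is a generated subframe of a p-morphic image of
        $\pe\mo{Z}$, for some disjoint union $\mo{Z}$ of members of $\K$.
\end{description}

\end{document}
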